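\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}

\newcommand{\set}[1]{\mathcal{#1}}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Entr}{H}
\DeclareMathOperator{\Info}{I}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\Db}{\D_{\mathrm b}}
\newcommand{\RD}{\mathrm{R}_{d,D}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\Esep}{\mathcal{E}_{\mathrm{sep}}}
\newcommand{\Gfb}{\Gamma_n^{\mathrm{fb}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{Guessing Based on Side Information\\ Sent over a Noisy Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A helper observes a sequence that is correlated with a source sequence. It describes its observation, over a discrete memoryless channel with feedback, to a guesser who must find the source sequence to within a given distortion. The exponential growth rate of the least $\rho$-th moment of the number of guesses is determined for all finite sources and channels. The formula contains the theorem of Graczyk, Lapidoth, Merhav, and Pfister (noiseless channel) and the exponent of Ar{\i}kan and Merhav (direct observation). It holds without feedback for all sources and bandwidths if, and only if, the channel's cutoff rate of order $\rho$ equals its capacity.
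\end{abstract}

\begin{IEEEkeywords}
Cutoff Rate, Feedback, Guessing, Side Information.
\end{IEEEkeywords}

\section{Introduction}

Noise enters our problem twice, as it does in the remote transmission problem of Dobrushin and Tsybakov \cite{DT}. The encoder, here called the helper, sees only a noisy version $Y^n$ of the source sequence $X^n$, and what it sends reaches the receiver only through a noisy channel. Our receiver, however, is a guesser. It names one sequence after another until it hits one within distortion $D$ of $X^n$, and it is charged the $\rho$-th moment of the number of attempts.

Such criteria go back to Massey \cite{Massey} and Ar{\i}kan \cite{Arikan}. Ar{\i}kan showed that, for exact and unaided recovery of an independent and identically distributed (IID) sequence, the least moment grows exponentially at $\rho$ times the R\'enyi entropy of order $1/(1+\rho)$. Ar{\i}kan and Merhav \cite{AM1} found the corresponding exponent $E_{\mathrm{AM}}(\rho)$ when distortion is allowed. Two later theorems each admit one of our two kinds of noise:
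\begin{enumerate}
\item Graczyk, Lapidoth, Merhav, and Pfister \cite{GLMP} found the exponent when the observation is noisy and the help arrives over a noiseless link of rate $R$.
\item Ar{\i}kan and Merhav \cite{AM2} found it when the helper sees $X^n$ itself and uses a noisy channel $\kappa$ times per source symbol. It equals $\max\{E_{\mathrm{AM}}(\rho)-\kappa E_0(\rho),0\}$, where $E_0$ is Gallager's function.
\end{enumerate}
The second theorem says that the channel is worth a noiseless link operating at the cutoff rate $E_0(\rho)/\rho$. Feedback does not raise the cutoff rate \cite{BL}, so one might expect the same to hold when both kinds of noise are present. It does not.

On the noiseless link of \cite{GLMP}, the helper knows what the guesser receives. We keep this feature, in the form of causal feedback, and allow the link to be any discrete memoryless channel (DMC). Theorem~\ref{thm:main} shows that the exponent is then
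\[
\max_{0\le\lambda\le\rho}\bigl(F(\lambda)-\kappa E_0(\lambda)\bigr),
\]
where $F$ is a single-letter function of the source. Thus the values of $E_0$ on all of $[0,\rho]$ matter. Our converse holds at every blocklength, so it bounds the strength of a password when a correlated one leaks through a noisy, adaptively driven side channel.

It is natural to ask whether the formula survives the removal of the feedback. Theorem~\ref{thm:nofb} shows that it does so for all sources and bandwidths exactly when the cutoff rate equals the capacity. Theorem~\ref{thm:dsbs} evaluates the formula for the doubly symmetric binary source. For this source, uncoded transmission over a binary symmetric channel is optimal when $\kappa=1$, whereas feedback strictly helps on an erasure channel. We do not determine the exponent without feedback in general.

Among related works, \cite{GL} treats a helper who sees the source directly, \cite{WS} a single bit of help, and \cite{WJ} the error exponents of the remote problem under logarithmic loss. All three assume a noiseless link.

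Our proofs borrow several ideas. Lemmas~\ref{lem:source} and~\ref{lem:converse} adapt the two halves of the proof in \cite{GLMP}. Using feedback to describe the previous channel input given the output is due to Ahlswede \cite{Ahlswede} and to Ooi and Wornell \cite{OW}. Letting a backlog set a Lagrange multiplier is standard in network control \cite{Neely}. Here the backlog steers both the helper's quantizer and its channel input distribution, and this is what makes the direct part meet the converse. Our negative results compare two channel laws, in the spirit of \cite{RFZ} and \cite{KOP}.

\section{Problem Statement and Notation}

All alphabets are finite, and logarithms are to base $2$. The pairs $\{(X_i,Y_i)\}_{i=1}^n$ are IID according to a probability mass function (PMF) $P_{XY}$ with $P_Y$ positive. We are given a distortion function $d\colon\set X\times\hat{\set X}\to\mathbb R_{\ge0}$ and a level $D\ge0$. A guess $\hat x^n$ is accepted if
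\begin{equation}\label{eq:accept}
\frac1n\sum_{i=1}^n d(X_i,\hat x_i)\le D.
\end{equation}
Let $\hat x_0(x)$ minimize $d(x,\cdot)$. We assume that $d(x,\hat x_0(x))\le D$ for all $x$, which is the same as assuming that every source sequence can be guessed. \emph{Exact guessing} means Hamming distortion with $D=0$.

The helper uses a DMC $W$, with input alphabet $\set A$ and output alphabet $\set B$, a total of $m=\lfloor\kappa n\rfloor$ times, where $\kappa>0$. Its $j$-th input is
\[
A_j=f_j(Y^n,B^{j-1}),
\]
and given $(X^n,Y^n,B^{j-1})$ the output $B_j$ has PMF $W(\cdot|A_j)$. Having seen $B^m$, the guesser orders $\hat{\set X}^n$. Let $G$ be the position of the first guess that satisfies \eqref{eq:accept}. For $\rho>0$, let $\Gfb$ be the minimum of $\E[G^\rho]$ over all helpers and guessers. Let $\Gamma_n$ be the minimum \emph{without feedback}, i.e., when each $f_j$ depends only on $Y^n$.

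The conditional rate-distortion function is
\[
\RD(Q_{X|U})\triangleq\min_{Q_{\hat X|XU}\colon \E[d(X,\hat X)]\le D}\Info(X;\hat X|U).
\]
For a PMF $Q_{YU}$ and $\lambda\ge0$, define
\begin{align}
\Psi(Q_{YU})&\triangleq\sup_{Q_{X|YU}}\Bigl(\rho\,\RD(Q_{X|U})-\D(Q_{XYU}\|P_{XY}Q_{U|Y})\Bigr),\label{eq:Psi}\\
F(\lambda)&\triangleq\sup_{Q_Y}\inf_{Q_{U|Y}}\bigl(\Psi(Q_{YU})+\lambda\Info(Y;U)\bigr).\label{eq:F}
\end{align}
The infimum is also over the finite alphabet $\set U$; no bound on its size is used. The function $F$ is nonnegative, finite, and Lipschitz.

Gallager's function is
\[
E_0(\lambda)\triangleq\max_P\;-\log\sum_b\Bigl(\sum_aP(a)W(b|a)^{1/(1+\lambda)}\Bigr)^{1+\lambda}.
\]
The cutoff rate $C_\lambda\triangleq E_0(\lambda)/\lambda$ is continuous and nonincreasing, and it tends to the capacity $C$ as $\lambda\downarrow0$ \cite[Ch.~5]{Gallager}. We use the standard representations (see \cite{Csiszar})
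\begin{align}
E_0(\lambda)&=\max_P\min_V\bigl(\D(V\|W|P)+\lambda\Info(P,V)\bigr)\label{eq:E0a}\\
&=\min_{q,V}\max_a\Bigl(\D\bigl(V(\cdot|a)\|W(\cdot|a)\bigr)+\lambda\D\bigl(V(\cdot|a)\|q\bigr)\Bigr).\label{eq:E0b}
\end{align}
Here $P$ is a PMF on $\set A$, $q$ is a PMF on $\set B$, $V$ is a channel, and $\Info(P,V)$ is the mutual information across $V$ under the input PMF $P$.

\begin{theorem}\label{thm:main}
For every source, channel, $\rho>0$, and $\kappa>0$,
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\frac1n\log\Gfb=\Ex\triangleq\max_{0\le\lambda\le\rho}\bigl(F(\lambda)-\kappa E_0(\lambda)\bigr).
\end{equation}
Moreover, for every $n$ and every $\lambda\ge0$,
\begin{equation}\label{eq:finite}
\Gfb\ge(1+n\ln|\hat{\set X}|)^{-\rho}\,2^{n(F(\lambda)-\kappa E_0(\lambda))}.
\end{equation}
\end{theorem}

\begin{remark}\label{rem:A}
If $W$ is the noiseless binary channel and $\kappa=R$, then the feedback is vacuous and
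\begin{equation}\label{eq:GLMP}
\Ex=\sup_{Q_Y}\;\inf_{Q_{U|Y}\colon\Info(Y;U)\le R}\Psi(Q_{YU}).
\end{equation}
Theorem~\ref{thm:main} thus contains \cite[Theorem 1]{GLMP}.
\end{remark}
\begin{IEEEproof}[Proof of Remark~\ref{rem:A}]
Fix $Q_Y$, and denote the infimum in \eqref{eq:GLMP} by $e(R)$. Time-sharing between two auxiliaries averages the mutual informations and the relative entropies, and the resulting conditional rate-distortion function is at most the average. Hence $e$ is convex. It is also nonincreasing, so for $R>0$,
\[
e(R)=\max_{\lambda\ge0}\inf_{Q_{U|Y}}\bigl(\Psi(Q_{YU})+\lambda\Info(Y;U)-\lambda R\bigr).
\]
The right-hand side of \eqref{eq:GLMP} therefore equals $\sup_{\lambda\ge0}(F(\lambda)-\lambda R)$. Here $E_0(\lambda)=\lambda$, and by \eqref{eq:main} and \eqref{eq:finite} the values $\lambda>\rho$ do not increase the supremum.
\end{IEEEproof}

\begin{remark}\label{rem:B}
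If $Y=X$, then $\Ex$ is the exponent of \cite{AM2}, so feedback is useless.
\end{remark}
\begin{IEEEproof}[Proof of Remark~\ref{rem:B}]
For $\lambda\le\rho$ we have $\rho\,\RD(Q_{X|U})+\lambda\Info(X;U)\ge\lambda\RD(Q_X)$, with equality when $U$ is an optimal reconstruction of $X$. Thus
\[
F(\lambda)=\sup_{Q_X}\bigl(\lambda\RD(Q_X)-\D(Q_X\|P_X)\bigr)=E_{\mathrm{AM}}(\lambda).
\]
Since $F(\lambda)/\lambda$ is nondecreasing and $C_\lambda$ is nonincreasing, the maximum in \eqref{eq:main} is attained at $0$ or at $\rho$.
\end{IEEEproof}

Replacing the channel by a noiseless link at its cutoff rate gives the exponent
\[
\Esep\triangleq\max_{0\le\lambda\le\rho}\bigl(F(\lambda)-\lambda\kappa C_\rho\bigr).
\]

\begin{theorem}\label{thm:nofb}
Fix $W$ and $\rho>0$.
\begin{enumerate}
\item For every source, distortion criterion, and $\kappa$,
\[
\Ex\le\liminf_{n\to\infty}\frac1n\log\Gamma_n\le\limsup_{n\to\infty}\frac1n\log\Gamma_n\le\Esep.
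\]
In particular, if $C_\rho=C$, then \eqref{eq:main} always holds without feedback.
\item If $C_\rho<C$, then there are a source and a $\kappa$ for which, under exact guessing, $\liminf_n\frac1n\log\Gamma_n>\Ex$.
\end{enumerate}
\end{theorem}

The doubly symmetric binary source DSBS($p$), where $0<p<1/2$, has $Y$ uniform on $\{0,1\}$ and $X\oplus Y$ Bernoulli($p$) independently of $Y$. Write $h$ and $\Db$ for the binary entropy and relative entropy, put $\nu*p\triangleq\nu(1-p)+(1-\nu)p$, and let
\[
\eta_\lambda(\nu)\triangleq(1+\lambda)\log\bigl(\nu^{1/(1+\lambda)}+(1-\nu)^{1/(1+\lambda)}\bigr).
\]
A guesser who sees $Y^n$ itself has exponent $\eta_\rho(p)$ \cite{Arikan}.

\begin{theorem}\label{thm:dsbs}
For exact guessing of the DSBS($p$),
\begin{equation}\label{eq:Fdsbs}
F(\lambda)=\lambda+\min_{0\le\nu\le1/2}\bigl(\eta_\rho(\nu*p)-\eta_\lambda(\nu)\bigr).
\end{equation}
\begin{enumerate}
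\item If $W$ is binary symmetric with crossover probability $\delta\in(0,1/2)$ and $\kappa=1$, then $\Ex=\eta_\rho(\delta*p)<\Esep$, and sending $Y^n$ uncoded achieves $\Ex$.
\item If $W$ is a binary erasure channel with erasure probability in $(0,1)$ and $\Ex>\eta_\rho(p)$, then $\liminf_n\frac1n\log\Gamma_n>\Ex$. The condition $\Ex>\eta_\rho(p)$ holds whenever $\kappa C<1$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} is proved in Sections~\ref{sec:ach} and~\ref{sec:conv}, Theorem~\ref{thm:nofb} in Section~\ref{sec:nofb}, and Theorem~\ref{thm:dsbs} in the appendices.

\section{Achievability}\label{sec:ach}

We show here that $\limsup_n\frac1n\log\Gfb\le\Ex$. The helper keeps a stack of bits that the guesser still lacks, and the length of the stack sets a price $\lambda$ per bit. At each price the helper uses one code to describe a source block and another to send bits from the stack. We construct these two codes first.

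A \emph{prefix code} is a map into binary strings whose range is prefix-free, and $|\cdot|$ denotes length. We need the Type-Covering lemma \cite[Ch.~9]{CK} in its conditional form, which follows by applying the usual form separately for each conditioning letter.

\begin{lemma}[Type covering]\label{lem:cover}
Let $Q_{STZ}$ be a joint type of denominator $k$, and let $z^k$ have type $Q_Z$. There is a set of at most $2^{k\Info(S;T|Z)+O(\log k)}$ sequences $t^k$ with the following property: whenever $(s^k,z^k)$ has type $Q_{SZ}$, the triple $(s^k,t^k,z^k)$ has type $Q_{STZ}$ for some $t^k$ in the set. The implied constant depends only on the alphabets.
\end{lemma}

\begin{lemma}[Source code]\label{lem:source}
Fix $\lambda\ge0$ and $\epsilon>0$. For all large $k$ there are a prefix code $\phi$ on $\set Y^k$ and, for each of its values $w$, a prefix code $\chi(\cdot|w)$ on $\set X^k$ with the following properties. The length of $\phi$ is at most $k(\log|\set Y|+1)$. The pair $(w,\chi(x^k|w))$ determines a sequence $\hat x^k$ whose average distortion from $x^k$ is at most $D$. Finally,
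\begin{equation}\label{eq:source}
\E\Bigl[2^{\lambda|\phi(Y^k)|+\rho|\chi(X^k|\phi(Y^k))|}\Bigr]\le2^{k(F(\lambda)+\epsilon)}.
\end{equation}
\end{lemma}

\begin{proof}
We first check that, for fixed $\set U$, the function $\RD(Q_{X|U})$ is upper semicontinuous in $Q_{XU}$. Take an optimal test channel for $Q_{XU}$. If $\E[d(X,\hat x_0(X))]<D$, then mixing it slightly with $\hat x_0$ makes it feasible in a neighborhood of $Q_{XU}$. Otherwise it uses only distortion-minimizing letters on the support of $Q_{XU}$, and defining it to be $\hat x_0$ off the support makes it feasible for every PMF. In both cases the claim follows from the continuity of mutual information.

The relative entropy in \eqref{eq:Psi} equals $\D(Q_Y\|P_Y)+\D(Q_{XYU}\|Q_{YU}P_{X|Y})$ and is lower semicontinuous. By compactness, $\Psi$ is upper semicontinuous. The condition
\begin{equation}\label{eq:good}
\Psi(Q_{YU})+\lambda\Info(Y;U)<F(\lambda)+\epsilon/2
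\end{equation}
is therefore open, and every $Q_Y$ has an extension $Q_{YU}$ that satisfies it. Cover the simplex of PMFs on $\set Y$ by finitely many of the resulting neighborhoods, and round the corresponding kernels $Q_{U|Y}$. This gives one alphabet $\set U$ such that, for all large $k$, every type $Q_Y$ of denominator $k$ extends to a joint type $Q_{YU}$ satisfying \eqref{eq:good}. Fix one such extension for each type.

Let $\phi(y^k)$ consist of the type of $y^k$, followed by the index of a sequence $u^k$ from Lemma~\ref{lem:cover} whose joint type with $y^k$ is the chosen $Q_{YU}$. This takes $k\Info(Y;U)+O(\log k)$ bits.

To define $\chi$, let $Q_{XU}$ be the joint type of $(x^k,u^k)$, and take an optimal test channel for it. Round the counts $kQ_{XU\hat X}(x,u,\hat x)$ down for $\hat x\ne\hat x_0(x)$, and assign the remainders to $\hat x_0(x)$. This yields a joint type whose distortion is at most $D$ and for which $\Info(X;\hat X|U)\le\RD(Q_{X|U})+o(1)$, uniformly in $Q_{XU}$. Let $\chi$ consist of $Q_{XU}$, followed by the index of a sequence $\hat x^k$ from Lemma~\ref{lem:cover}. This takes at most $k\RD(Q_{X|U})+o(k)$ bits.

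Since $U^k$ is a function of $Y^k$, the triple $(X^k,Y^k,U^k)$ has type $Q_{XYU}$ with probability at most $2^{-k\D(Q_{XYU}\|P_{XY}Q_{U|Y})}$. Summing over the polynomially many types and using \eqref{eq:good} proves \eqref{eq:source}.
\end{proof}

\begin{lemma}[Channel code]\label{lem:channel}
Fix $\lambda\ge0$ and $\epsilon>0$. For all large $l$ there are an integer $N\le l\log|\set A|$, a map $a\colon\{0,1\}^N\to\set A^l$, and, for each $b^l$, an injective prefix code $r(\cdot|b^l)$ on $\{0,1\}^N$ of length at most $l(\log|\set A|+1)$, such that for every $v\in\{0,1\}^N$,
\begin{equation}\label{eq:channel}
\E\Bigl[2^{\lambda(|r(v|B^l)|-N)}\Bigm|A^l=a(v)\Bigr]\le2^{-l(E_0(\lambda)-\epsilon)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $P$ be a type of denominator $l$ nearest to a maximizer in \eqref{eq:E0a}. Let $a$ be an injection into the type class of $P$, with $N=l\Entr(P)-O(\log l)$. Let $r(v|b^l)$ consist of the joint type of $(a(v),b^l)$, followed by the index of $a(v)$ in its conditional type class given $b^l$.

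If $b^l$ has conditional type $V$ given $a(v)$, then $|r|-N\le-l\Info(P,V)+O(\log l)$. This happens with probability at most $2^{-l\D(V\|W|P)}$. Now sum over $V$, and note that the minimum in \eqref{eq:E0a} is continuous in $P$.
\end{proof}

\emph{The helper.} Fix $\epsilon>0$ and a positive integer $J$. The prices are $\lambda_j\triangleq j\rho/J$ for $j=0,\dots,J$, and an index $j$ can be written with $\ell\triangleq\lceil\log(J+1)\rceil$ bits. Choose a block length $k\ge\ell$, put $l\triangleq\lfloor\kappa k\rfloor$, and let $k$ be so large that both lemmas apply at every price and $\rho\ell+E_0(\rho)\le k\epsilon$. Denote the codes for the price $\lambda_j$ by $\phi_j,\chi_j,N_j,a_j,r_j$. Put
\[
c\triangleq\log|\set Y|+\kappa(\log|\set A|+1)+2,\qquad K\triangleq ck.
\]
These parameters stay fixed as $n$ grows.

There are $n'\triangleq\lfloor n/k\rfloor$ rounds. Round $t$ handles the $t$-th source block $(X_{(t)},Y_{(t)})$ of length $k$, and it produces a block $B_{(t)}$ of $l$ channel outputs. Since $n'l\le m$, there are enough channel uses; any that remain are ignored.

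The stack after round $t$ is a binary string $\sigma_t$ of length $z_t$, and $\sigma_0$ is empty. In round $t$ the helper sets $j=\min\{J,\lfloor z_{t-1}/K\rfloor\}$ and does the following.
\begin{enumerate}
\item It prepends $\phi_j(Y_{(t)})$ to the stack.
\item It removes the first $N_j$ bits $v$ and transmits $a_j(v)$. If the stack is too short, it first appends zeros to its end.
\item Having learned $B_{(t)}$, it prepends $r_j(v|B_{(t)})$ and then the $\ell$-bit index $j$.
\end{enumerate}

\emph{The guesser.} Let $\bar\sigma_t$ denote $\sigma_t$ followed by infinitely many zeros. Given $\bar\sigma_t$ and $B_{(t)}$, one can read off $j$ and then $v$. After putting $v$ back, one can read off $\phi_j(Y_{(t)})$, and what remains is $\bar\sigma_{t-1}$. Thus $\sigma_{n'}$ and $B^m$ determine the prices and source descriptions of all rounds.

Write $\chi_{(t)}\triangleq\chi_j(X_{(t)}|\phi_j(Y_{(t)}))$, with $j$ the index of round $t$. Consider the binary string that lists, in order,
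\begin{itemize}
\item the number $z_{n'}$, in $\lceil\log(n'K+1)\rceil$ bits, and the stack $\sigma_{n'}$;
\item the strings $\chi_{(1)},\dots,\chi_{(n')}$;
\item the letters $\hat x_0(X_i)$ for the fewer than $k$ leftover positions.
\end{itemize}
Together with $B^m$, this string determines a sequence that satisfies \eqref{eq:accept}. The guesser runs through all binary strings in order of length and guesses whatever they decode to, skipping repetitions and strings that cannot be parsed. Hence
\begin{equation}\label{eq:logG}
\log G\le z_{n'}+\sum_{t=1}^{n'}|\chi_{(t)}|+O(\log n).
\end{equation}

\emph{Analysis.} Define the price function and its integral,
\[
\lambda(z)\triangleq\frac\rho J\min\{J,\lfloor z/K\rfloor\},\qquad\Phi(z)\triangleq\int_0^z\lambda(\zeta)\,\mathrm d\zeta.
\]
The choice of $K$ ensures that $N_j\le K$ and $|z_t-z_{t-1}|\le K$. Between $z_{t-1}$ and $z_t$ the price therefore differs from $\lambda(z_{t-1})=\lambda_j$ by at most $\rho/J$, and
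\begin{align}
\Phi(z_t)-\Phi(z_{t-1})&\le\lambda_j(z_t-z_{t-1})+\rho K/J\nonumber\\
&=\lambda_j\bigl(|\phi_j(Y_{(t)})|+|r_j(v|B_{(t)})|-N_j+\ell\bigr)+\rho K/J.\label{eq:drift}
\end{align}
The equality is trivial for $j=0$. For $j\ge1$ it holds because $z_{t-1}\ge K\ge N_j$, so that no zeros are appended.

Condition on the first $t-1$ rounds, which fixes $j$. Conditioning also on $(X_{(t)},Y_{(t)})$ fixes $v$, so \eqref{eq:channel} applies. We then average over the source block using \eqref{eq:source}. With \eqref{eq:drift}, this gives
\begin{align*}
\E\Bigl[2^{\Phi(z_t)-\Phi(z_{t-1})+\rho|\chi_{(t)}|}\Bigm|\text{first $t-1$ rounds}\Bigr]
&\le2^{k(F(\lambda_j)+\epsilon)-l(E_0(\lambda_j)-\epsilon)+\rho\ell+\rho K/J}\\
&\le2^{k(\Ex+\epsilon')},
\end{align*}
where $\epsilon'\triangleq(2+\kappa)\epsilon+\rho c/J$. Iterating over the rounds, and using $\Ex\ge F(0)\ge0$,
\[
\E\Bigl[2^{\Phi(z_{n'})+\rho\sum_t|\chi_{(t)}|}\Bigr]\le2^{n(\Ex+\epsilon')}.
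\]
The price equals $\rho$ beyond $JK$, so $\rho z\le\Phi(z)+\rho JK$ for all $z\ge0$. By \eqref{eq:logG},
\[
\E[G^\rho]\le2^{n(\Ex+\epsilon')+O(\log n)}.
\]
Since $\epsilon'$ can be made arbitrarily small, the direct part follows.\qed

\section{Converse}\label{sec:conv}

We now prove \eqref{eq:finite}, which completes the proof of Theorem~\ref{thm:main}. Suppose that a guesser sees a finite-valued chance variable $M$, and let $\hat X^n$ be its accepted guess. Let $P$ be the true law of $(X^n,Y^n,M)$, and let $Q$ be any other law. Then
\begin{align}
\log\E_P[G^\rho]&\ge\rho\E_Q[\log G]-\D(Q\|P)\nonumber\\
&\ge\rho\Entr_Q(\hat X^n|M)-\D(Q\|P)-\gamma_n,\label{eq:change}
\end{align}
where $\gamma_n\triangleq\rho\log(1+n\ln|\hat{\set X}|)$. The first step is Jensen's inequality. For the second, note that $G$ and $\hat X^n$ determine each other given $M$, and that by Jensen's inequality again,
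\[
\Entr_Q(G|M)-\E_Q[\log G]=\E_Q\Bigl[\log\frac1{G\,Q(G|M)}\Bigr]\le\log\sum_{i=1}^{|\hat{\set X}|^n}\frac1i\le\frac{\gamma_n}\rho.
\]

The next lemma extends the converse argument of \cite{GLMP} by also changing the law of the link.

\begin{lemma}\label{lem:converse}
Let $M$ be generated from $Y^n$ by a kernel $P_{M|Y^n}$, with $X^n\to Y^n\to M$. Under $Q$, let $Y^n$ be IID $Q_Y$, let $M$ be generated by any kernel $Q_{M|Y^n}$, and let $T$ be independent of them and uniform on $\{1,\dots,n\}$. Put $Y\triangleq Y_T$ and $U\triangleq(T,M,Y^{T-1})$. Then $n\Info_Q(Y;U)=\Info_Q(Y^n;M)$, and every guessing strategy based on $M$ satisfies
\[
\log\E_P[G^\rho]\ge n\Psi(Q_{YU})-\D(Q_{M|Y^n}\|P_{M|Y^n}|Q_{Y^n})-\gamma_n.
\]
\end{lemma}

\begin{proof}
The identity is the chain rule. For the inequality, fix any $Q_{X|YU}$ and put $U_i\triangleq(i,M,Y^{i-1})$. Extend $Q$ by drawing $X_1,\dots,X_n$ independently given $(Y^n,M)$, with $X_i\sim Q_{X|YU}(\cdot|Y_i,U_i)$. Writing $X\triangleq X_T$, we have
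\begin{equation}\label{eq:div}
\D(Q_{X^nY^nM}\|P_{X^nY^nM})=n\D(Q_{XYU}\|P_{XY}Q_{U|Y})+\D(Q_{M|Y^n}\|P_{M|Y^n}|Q_{Y^n}).
\end{equation}

Let $U'\triangleq(T,M,X^{T-1})$. Under $Q$,
\[
\Entr(\hat X^n|M)\ge\Info(X^n;\hat X^n|M)\ge\sum_{i=1}^n\Info(X_i;\hat X_i|M,X^{i-1})=n\Info(X;\hat X_T|U').
\]
The sequence $X^{i-1}$ is generated from $U_i$ and independent randomness, so $\Info(X;U'|U)=0$. Draw $\tilde X$ from $(X,U')$ according to the conditional law of $\hat X_T$ given $(X,U')$, conditionally independently of $U$. Then $\E[d(X,\tilde X)]\le D$, and
\[
\RD(Q_{X|U})\le\Info(X;\tilde X|U)\le\Info(X;\tilde X|U,U')\le\Info(X;\tilde X|U')=\Info(X;\hat X_T|U').
\]
The second inequality uses $\Info(X;U'|U)=0$, and the third uses $U\to(X,U')\to\tilde X$. Thus $\Entr(\hat X^n|M)\ge n\RD(Q_{X|U})$.

Substitute this and \eqref{eq:div} into \eqref{eq:change}. Because $Q_{YU}$ does not depend on $Q_{X|YU}$, we may take the supremum over the latter.
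\end{proof}

Fix a helper, a guesser, a PMF $Q_Y$, and $\lambda\ge0$, and let $(q,V)$ attain \eqref{eq:E0b}. We apply Lemma~\ref{lem:converse} to $M=B^m$, with $Q_{M|Y^n}$ obtained by running the same helper over the channel $V$:
\[
Q(b^m|y^n)=\prod_{j=1}^mV\bigl(b_j\big|f_j(y^n,b^{j-1})\bigr).
\]
Since $\Info_Q(Y^n;M)\le\D(Q_{M|Y^n}\|q^{\times m}|Q_{Y^n})$, the chain rule gives
\begin{align*}
&\D(Q_{M|Y^n}\|P_{M|Y^n}|Q_{Y^n})+\lambda\Info_Q(Y^n;M)\\
&\qquad\le\sum_{j=1}^m\E_Q\Bigl[\D\bigl(V(\cdot|A_j)\|W(\cdot|A_j)\bigr)+\lambda\D\bigl(V(\cdot|A_j)\|q\bigr)\Bigr]\le n\kappa E_0(\lambda).
\end{align*}
Consequently,
\[
\log\E[G^\rho]\ge n\bigl(\Psi(Q_{YU})+\lambda\Info_Q(Y;U)\bigr)-n\kappa E_0(\lambda)-\gamma_n.
\]
Lower-bounding the parenthesis by its infimum over $Q_{U|Y}$, and then taking the supremum over $Q_Y$, yields \eqref{eq:finite}.\qed

\section{The Need for Feedback}\label{sec:nofb}

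\begin{proof}[Proof of Theorem~\ref{thm:nofb}, Part 1]
The lower bound holds because $\Gamma_n\ge\Gfb$. For the upper bound, let $R\triangleq\kappa C_\rho$. Theorem~\ref{thm:main} for a noiseless link (or, if $R=0$, for a channel with one input) provides a message $M=f(Y^n)$ with at most $2^{nR}$ values and a guessing strategy based on $M$ whose number of guesses $G'$ has exponent $\Esep$.

Draw the codewords for $M$ independently and uniformly from a type class whose type is nearest to a maximizer in \eqref{eq:E0a} for $\lambda=\rho$. Order the messages by decreasing empirical mutual information between their codewords and $B^m$, and let $Z$ be the position of $M$. Given the transmitted codeword and the output, with empirical mutual information $I$, the number of other codewords that do at least as well is binomial with mean at most $2^{nR-mI+o(n)}$. A binomial variable $N$ satisfies $\E[(1+N)^\rho]\le c_\rho(1+\E[N]^\rho)$, with $c_\rho$ depending only on $\rho$. Summing over conditional types and using \eqref{eq:E0a},
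\[
\E[Z^\rho\mid X^n,Y^n]\le c_\rho\bigl(1+2^{\rho nR-mE_0(\rho)+o(n)}\bigr)=2^{o(n)}.
\]
Some codebook therefore has $\E[(ZG')^\rho]\le2^{n\Esep+o(n)}$.

The guesser tries the $i'$-th guess for the $i$-th message, in order of increasing $ii'$. At most $x(1+\ln x)$ pairs have $ii'\le x$, so $G\le O(n)\,ZG'$. This proves the upper bound. If $C_\rho=C$, then $E_0(\lambda)=\lambda C_\rho$ on $[0,\rho]$, and $\Esep=\Ex$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nofb}, Part 2]
Discarding duplicate inputs, we may assume that the rows of $W$ are distinct. Since $C>0$, also $C_\rho>0$. Choose $\lambda_1\in(0,\rho)$ with $C_{\lambda_1}>C_\rho$, and a positive integer $s$ with $sC_{\lambda_1}/C_\rho\ge s+1$.

Let $S$ be uniform on $\{0,1\}^s$, let $(X',Y')$ be an independent DSBS($p$), and put
\[
X=(S,X'),\qquad Y=(S,Y'),\qquad\Delta\triangleq\rho-\eta_\rho(p),\qquad\kappa\triangleq\frac{s+\Delta/\lambda_1}{C_\rho}.
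\]
As $p\uparrow1/2$, we have $\Delta\downarrow0$ and $\kappa\to\kappa_*\triangleq s/C_\rho$.

\emph{With feedback.} The choices $U=Y$ and $U=S$ in \eqref{eq:F} give
\[
F(\lambda)\le\eta_\rho(p)+\lambda s+\min\{\lambda,\Delta\}.
\]
For $\lambda\le\lambda_1$ we have $\kappa E_0(\lambda)\ge\lambda\kappa C_{\lambda_1}\ge\lambda(s+1)$. For $\lambda_1\le\lambda\le\rho$ we have $\kappa E_0(\lambda)\ge\lambda\kappa C_\rho\ge\lambda s+\Delta$. Hence $\Ex\le\eta_\rho(p)$.

\emph{Without feedback.} We claim that $\liminf_n\frac1n\log\Gamma_n>\eta_\rho(p)$ for all $p$ close to $1/2$. Suppose that this fails along a sequence $p\uparrow1/2$.

A strategy for guessing $X^n$ from $B^m$ yields one for guessing $X'^n$ from $(S^n,B^m)$ that needs no more guesses. So for each such $p$, Part~4 of Lemma~\ref{lem:dsbs} in Appendix~\ref{app:dsbs} shows that $\Entr(Y'^n|S^n,B^m)=o(n)$ along a subsequence of optimal schemes. We can therefore pick one scheme for each $p$, with blocklengths tending to infinity, such that
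\begin{equation}\label{eq:assume}
\frac1n\log\E[G^\rho]\le\rho\qquad\text{and}\qquad\Entr(A^m|S^n)\ge\Info(Y'^n;B^m|S^n)\ge\frac n2.
\end{equation}

Let $T$ be uniform on $\{1,\dots,m\}$, and let the random PMF $\pi$ be the conditional PMF of $A_T$ given $(T,S^n,A^{T-1})$. Then $\E[\Entr(\pi)]\ge n/(2m)$. Along a subsequence, $\pi$ converges in distribution to some $\pi_*$ with $\E[\Entr(\pi_*)]>0$. Put $P\triangleq\E[\pi_*]$, and let $V$ attain the minimum in \eqref{eq:E0a} for this $P$ and $\lambda=\rho$. Off the support of $P$, set $V=W$.

The rows of $V$ on the support of $P$ are distinct. To see this, let $q$ be the output PMF of $V$ under $P$, and let $\alpha\triangleq1/(1+\rho)$. The pair $(V,q)$ minimizes $\D(V\|W|P)+\rho\D(V\|q|P)$. Hence $V(b|a)\propto W(b|a)^\alpha q(b)^{1-\alpha}$ on the support of $P$, and $q$ maximizes
\[
\sum_aP(a)\log\sum_bW(b|a)^\alpha q(b)^{1-\alpha}.
\]
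Because $x^{1-\alpha}$ has infinite slope at zero, $q$ is positive on every output that $W$ can produce from the support of $P$. Thus $V(\cdot|a)$ determines $W(\cdot|a)$ there, which proves the assertion. As $\pi_*$ is nondegenerate with positive probability,
\[
\beta\triangleq\E[\Info(\pi_*,V)]>0.
\]

Now apply \eqref{eq:change} with the source law unchanged and with $W$ replaced by $V$. In the absence of feedback, the law of $(X^n,Y^n,A^m)$ is unaffected, and so the relative entropy equals $m\D(V\|W|\E[\pi])$. For the same reason, $\Entr(B_j|S^n,B^{j-1})\ge\Entr(B_j|S^n,A^{j-1})$. Therefore, under $V$,
\[
\Info(S^n;B^m)=\Info(A^m;B^m)-\Info(A^m;B^m|S^n)\le m\bigl(\Info(\E[\pi],V)-\E[\Info(\pi,V)]\bigr).
\]
Also,
\[
\Entr(X^n|B^m)\ge ns-\Info(S^n;B^m)+nh(p).
\]
Insert these bounds into \eqref{eq:change}, pass to the limit, and use \eqref{eq:assume} and \eqref{eq:E0a}. This gives
\[
\rho\ge\rho(s+1)-\kappa_*E_0(\rho)+\kappa_*\rho\beta=\rho+\kappa_*\rho\beta,
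\]
a contradiction.
\end{proof}

\appendices

\section{}\label{app:dsbs}

This appendix treats exact guessing of the DSBS($p$). For $Q_Y$ Bernoulli($\mu$), let
\[
\psi(\mu)\triangleq\max_{Q_{X|Y}}\bigl(\rho\Entr(X)-\D(Q_{X|Y}\|P_{X|Y}|Q_Y)\bigr).
\]
The objective is continuous and concave in $Q_{XY}$, so $\psi$ is continuous and concave. It is also symmetric about $1/2$. Since $\RD(Q_{X|U})=\Entr(X|U)$ here,
\begin{equation}\label{eq:Psipsi}
\Psi(Q_{YU})=\E\bigl[\psi\bigl(Q_{Y|U}(1|U)\bigr)\bigr]-\D(Q_Y\|P_Y).
\end{equation}
The following lemma includes \eqref{eq:Fdsbs}. Related convexity properties of this source were studied by Yu \cite{Yu}.

\begin{lemma}\label{lem:dsbs}
The following hold.
\begin{enumerate}
\item $\psi(\mu)=\min_{0\le\nu\le1}\bigl(\eta_\rho(\nu*p)+\Db(\mu\|\nu)\bigr)$.
\item $F(\lambda)-\lambda=\min_\mu\bigl(\psi(\mu)-\lambda h(\mu)\bigr)=\min_\nu\bigl(\eta_\rho(\nu*p)-\eta_\lambda(\nu)\bigr)$.
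\item For $\lambda>0$, each minimum in Part 2 is attained at a unique point of $[0,1/2]$, and that point is positive. Every $\nu\in(0,1/2)$ attains the second minimum for some $\lambda\in(0,\rho)$.
\item If $X^n\to Y^n\to M$, and guessing strategies based on $M$ satisfy $\log\E[G^\rho]\le n\eta_\rho(p)+o(n)$ along a sequence of blocklengths, then $\Entr(Y^n|M)=o(n)$ along that sequence.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu_\lambda$ be the Bernoulli parameter obtained by raising $(\nu,1-\nu)$ to the power $1/(1+\lambda)$ and normalizing. Then
\begin{equation}\label{eq:escort}
\Db(\mu\|\nu)-\lambda h(\mu)=(1+\lambda)\Db(\mu\|\nu_\lambda)-\eta_\lambda(\nu).
\end{equation}

1) By \eqref{eq:escort} and the chain rule for relative entropy,
\[
\eta_\rho(\nu*p)=\max_\mu\bigl(\psi(\mu)-\Db(\mu\|\nu)\bigr).
\]
This gives ``$\le$.'' For $0<\mu<1$, choose $\nu$ so that the derivative of $\Db(\cdot\|\nu)$ at $\mu$ is a supergradient of $\psi$ at $\mu$. Then $\mu$ attains the maximum above, which gives equality. For $\mu\in\{0,1\}$, take $\nu=\mu$.

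2) Taking $Q_Y$ uniform in \eqref{eq:F} and using \eqref{eq:Psipsi} gives $F(\lambda)-\lambda\ge\min_\mu(\psi(\mu)-\lambda h(\mu))$. For the reverse inequality, let $Q_Y$ be arbitrary, and let $U=Y\oplus N$ with $N$ Bernoulli($\mu$) and independent of $Y$. Then $\Info(Y;U)\le1-h(\mu)$. For any $Q_{X|YU}$ we have $\Entr(X|U)\le\Entr(X\oplus U)$. By convexity, $\D(Q_{X|YU}\|P_{X|Y}|Q_{YU})$ is at least the conditional relative entropy of the channel from $N$ to $X\oplus U$ with respect to $P_{X|Y}$. Hence $\Psi(Q_{YU})\le\psi(\mu)$, which proves the first equality.

The second equality follows from Part 1 and \eqref{eq:escort}. These also show that the minimizers $\mu$ are exactly the points $\nu_\lambda$ for which $\nu$ is a minimizer.

3) Put $x=1-2\nu=\tanh u$, $\theta\triangleq1-2p$, and
\[
g(u)\triangleq\artanh(\theta\tanh u),\qquad\bar\lambda\triangleq\frac\lambda{1+\lambda},\qquad\bar\rho\triangleq\frac\rho{1+\rho}.
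\]
We have $g(0)=0$ and $g'(u)=\theta(1-x^2)/(1-\theta^2x^2)$. So $g$ is increasing, bounded, and strictly concave on $[0,\infty)$.

Differentiation gives $(\ln2)\,\mathrm d\eta_\lambda(\nu)/\mathrm dx=-\tau/(1-x\tau)$, where $\tau\triangleq\tanh(\bar\lambda u)$. Since $1-2(\nu*p)=\theta x$, it follows that
\[
(\ln2)\frac{\mathrm d}{\mathrm dx}\bigl(\eta_\rho(\nu*p)-\eta_\lambda(\nu)\bigr)=\frac\tau{1-x\tau}-\frac{\tau'}{1-x\tau'},\qquad\tau'\triangleq\tanh g(\bar\rho g(u)).
\]
For $u>0$ this has the sign of $\bar\lambda-\omega(u)$, where $\omega(u)\triangleq g(\bar\rho g(u))/u$. The function $\omega$ decreases strictly from $\bar\rho\theta^2$ to $0$. So for $\lambda>0$ the objective first decreases in $x$ (possibly on an empty interval) and then increases. Its minimizer is thus unique and has $x<1$. A given $u>0$ is the minimizer when $\bar\lambda=\omega(u)$, and this corresponds to some $\lambda\in(0,\rho)$.

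4) By Part 1, $\psi(\mu)\ge\eta_\rho(p)$, with equality only for $\mu\in\{0,1\}$. Apply Lemma~\ref{lem:converse} with $Q_{Y^nM}=P_{Y^nM}$, and put $\mu=Q_{Y|U}(1|U)$. By \eqref{eq:Psipsi}, $\E[\psi(\mu)]\le\eta_\rho(p)+o(1)$. By continuity, $\Entr(Y^n|M)/n=\E[h(\mu)]\to0$.
\end{proof}

\section{}\label{app:channels}

This appendix proves the two remaining parts of Theorem~\ref{thm:dsbs}.

\emph{The binary symmetric channel.} Here $E_0(\lambda)=\lambda-\eta_\lambda(\delta)$. Choosing $\nu=\delta$ in \eqref{eq:Fdsbs} gives $F(\lambda)-E_0(\lambda)\le\eta_\rho(\delta*p)$. By Part 3 of Lemma~\ref{lem:dsbs}, equality holds for some $\lambda\in(0,\rho)$. Thus $\Ex=\eta_\rho(\delta*p)$. At this $\lambda$ we have $C_\lambda>C_\rho$, whence $\Esep>\Ex$. With uncoded transmission, $X^n\oplus B^n$ is IID Bernoulli($\delta*p$), and guessing it has exponent $\eta_\rho(\delta*p)$ \cite{Arikan}.

\emph{The erasure channel.} If $\Ex\le\eta_\rho(p)$, then Theorem~\ref{thm:main} and Part 4 of Lemma~\ref{lem:dsbs} give schemes with $\Info(Y^n;B^m)\ge n-o(n)$. This forces $\kappa C\ge1$, which proves the last assertion of the theorem.

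Assume now that $\Ex>\eta_\rho(p)=F(0)$, so that the maximum in \eqref{eq:main} is attained at some $\lambda>0$. Suppose that, along a sequence of blocklengths, schemes without feedback satisfy $\log\E[G^\rho]\le n\Ex+o(n)$. We derive a contradiction in three steps.

\emph{Step 1: Changing the erasure probability.} Let $t_0$ be the probability that $W$ does not erase. Then $E_0(\lambda)=-\log(1-t_0+t_02^{-\lambda})$. With $t_*\triangleq t_02^{E_0(\lambda)-\lambda}\in(0,1)$,
\begin{equation}\label{eq:bec}
\Db(t\|t_0)+\lambda t=E_0(\lambda)+\Db(t\|t_*).
\end{equation}
For $t\in(0,1)$, run the helper on the true source over the erasure channel with non-erasure probability $t$. Under this law, let
\[
\imath_t\triangleq\frac1n\Info(Y^n;B^m),\qquad\jmath_t\triangleq\frac1n\Info(Y^n;B^m|X^n)=\imath_t-\frac1n\Info(X^n;B^m).
\]
Note that $\imath_t\le\kappa t$.

Let $\Pi$ be an independent, uniformly random permutation of $\{1,\dots,n\}$. Let $\mu_k$ be the conditional probability that $Y_{\Pi(k)}=1$ given $B^m$, $\Pi(1),\dots,\Pi(k)$, and $Y_{\Pi(1)},\dots,Y_{\Pi(k-1)}$. Then $\imath_t=\frac1n\sum_k\E[1-h(\mu_k)]$. Define
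\[
\xi(\mu)\triangleq\psi(\mu)+\lambda(1-h(\mu))-F(\lambda).
\]
By Lemma~\ref{lem:dsbs}, $\xi$ is continuous and nonnegative, and it vanishes only at $\mu_*$ and $1-\mu_*$ for some $\mu_*\in(0,1/2]$.

Lemma~\ref{lem:converse} applies to every ordering of the source coordinates. Averaging it over $\Pi$ and using \eqref{eq:Psipsi} and \eqref{eq:bec}, we obtain
\begin{equation}\label{eq:stable}
\frac1n\sum_{k=1}^n\E[\xi(\mu_k)]+\lambda(\kappa t-\imath_t)\le\kappa\Db(t\|t_*)+o(1).
\end{equation}

\emph{Step 2: The case $t=t_*$.} Both terms on the left of \eqref{eq:stable} tend to zero. Hence $\imath_{t_*}$ tends both to $\kappa t_*$ and to $1-h(\mu_*)$, and these are equal and lie in $(0,1)$. Moreover, we can choose $k=o(n)$ with $\E[\xi(\mu_k)]\to0$.

Revealing the pairs $(X_i,Y_i)$ at the first $k-1$ positions of $\Pi$ costs at most $2k$ bits. Given these positions, $\Pi(k)$ is uniform over the others. So by subadditivity of entropy,
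\[
\Entr(X^n|B^m)\le2k+n\E[h(\mu_k*p)]=nh(\mu_**p)+o(n).
\]
Let $h^{-1}$ take values in $[0,1/2]$, and put $\Lambda(r)\triangleq1-h\bigl(p*h^{-1}(1-r)\bigr)$. We have shown that
\begin{equation}\label{eq:jstar}
\jmath_{t_*}\le\kappa t_*-\Lambda(\kappa t_*)+o(1).
\end{equation}

\emph{Step 3: The case $t>t_*$ with $\kappa t<1$.} Mrs.\ Gerber's Lemma \cite{WZ} states that $\frac1n\Info(X^n;B^m)\le\Lambda(\imath_t)$, and this is at most $\Lambda(\kappa t)$. Together with \eqref{eq:stable}, it gives
\begin{equation}\label{eq:jt}
\jmath_t\ge\kappa t-\frac\kappa\lambda\Db(t\|t_*)-\Lambda(\kappa t)-o(1).
\end{equation}
On the other hand,
\[
\frac{\jmath_t}t=\frac1n\sum_{j=1}^m\Entr(A_j|X^n,B^{j-1}).
\]
Without feedback, the law of $(X^n,A^m)$ does not depend on $t$, so the right-hand side is nonincreasing in $t$. Combining $\jmath_t/t\le\jmath_{t_*}/t_*$ with \eqref{eq:jstar} and \eqref{eq:jt}, and letting $n\to\infty$,
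\[
\frac{\Lambda(\kappa t_*)}{t_*}-\frac{\Lambda(\kappa t)}t\le\frac{\kappa\Db(t\|t_*)}{\lambda t}=O\bigl((t-t_*)^2\bigr).
\]

In the notation of Appendix~\ref{app:dsbs}, $\Lambda'(r)=\theta g(u)/u$, where $\tanh u=1-2h^{-1}(1-r)$. Thus $\Lambda$ is strictly concave, and $\Lambda(0)=0$. It follows that $\Lambda(\kappa t)/t$ has a strictly negative derivative at $t_*$. The left-hand side above is then at least a positive multiple of $t-t_*$ as $t\downarrow t_*$, which is the desired contradiction.\qed

\end{document}
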